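\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\operatorname{int}}

\title[Convex bodies avoiding lacunary dilates]{A short proof of the volume asymptotics\\ for convex bodies avoiding lacunary dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peres and Yang proved that the largest convex body in the unit cube missing the first $N$ lacunary dilates of $x$ modulo $\Z^d$ has volume asymptotic to $d(\log N)/N$, and that the constant is $1$ for homothets of a fixed body. Here $x$ is typical for any measure with polynomial Fourier decay. We give a short proof of both theorems in full generality. The upper and lower bounds follow from one estimate for the probability that a randomly translated target is missed. Fourier decay is used once, to show that such probabilities are insensitive to tiny translations of $x$.
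\end{abstract}
\maketitle

\section{Introduction}
Fix $d\ge1$ and positive real numbers $a_1,a_2,\ldots$. Each $x\in\R^d$ generates the point sets
\[
 A_N(x)=\{a_nx\bmod1:1\le n\le N\}\subset[0,1)^d,
\]
which we also view in $\T^d=\R^d/\Z^d$. We call a set \emph{empty} when its interior misses the points under consideration, and ask how large an empty convex body can be.

\subsection{Main results}
We write $|K|$ for volume and $\|\cdot\|$ for the Euclidean norm. The standing hypotheses are that
\begin{equation}\label{eq:lac}
 a_{n+1}\ge qa_n\qquad(n\ge1)
\end{equation}
for some $q>1$, and that $\mu$ is a Borel probability measure on $\R^d$ with
\begin{equation}\label{eq:decay}
 \Bigl|\int e^{-2\pi i\xi\cdot x}\,d\mu(x)\Bigr|\le C_\mu(1+\|\xi\|)^{-\eta}\qquad(\xi\in\R^d)
\end{equation}
for some $C_\mu,\eta>0$.

Given a convex body $\mathcal C$ and $r_0>0$ with $4r_0\operatorname{diam}\mathcal C<1$, let $V_N^{\mathcal C}(x)$ be the supremum of $|r\mathcal C|$ over those $r\le r_0$ for which some translate of $r\mathcal C$ in $\T^d$ is empty. Let $G_N^*(x)$ be the supremum of the volumes of all empty convex bodies in $[0,1]^d$. The three theorems below are due to Peres and Yang \cite[Theorems~1.1--1.3]{PY2}. Our contribution is a simpler proof of the first two.

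\begin{theorem}\label{thm:fixed}
Under \eqref{eq:lac} and \eqref{eq:decay}, for every convex body $\mathcal C$ one has $NV_N^{\mathcal C}(x)/\log N\to1$ for $\mu$-almost every $x$.
\end{theorem}

\begin{theorem}\label{thm:all}
Under \eqref{eq:lac} and \eqref{eq:decay}, one has $NG_N^*(x)/\log N\to d$ for $\mu$-almost every $x$.
\end{theorem}

The third follows quickly from the geometric lemmas needed for the second, so we include it.

\begin{theorem}\label{thm:iid}
Sample an independent sequence of uniform points from a convex body $\Omega\subset\R^d$. Let $V_N^*$ be the supremum of the volumes of convex bodies in $\Omega$ that are empty for the first $N$ points. Then $NV_N^*/\log N\to d|\Omega|$ almost surely.
\end{theorem}

The counterexample for sublacunary sequences in \cite{PY2} is a separate result, and we do not revisit it.

\subsection{Previous work}
For independent points and a fixed shape, the constant $1$ goes back to Janson \cite{Janson}. For lacunary dilates on the circle, the upper bounds $(\log N)^{3+\eps}/N$ and $(\log N)^{2+\eps}/N$ were obtained by Chow--Technau \cite{CT} and Stefanescu \cite{St1}, respectively. Stefanescu \cite{St2} then reached $G_N^*\ll(\log N)^2/N$ in every dimension. Peres--Yang \cite{PY1} found the correct order for integer sequences and Lebesgue measure on the circle. The proof in \cite{PY2} is the only earlier proof of Theorems~\ref{thm:fixed} and~\ref{thm:all} that we know.

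Several of our ingredients come from these papers. The randomly translated target, and a survival recursion with a time lag, appear in \cite[Section~3]{PY1}. Blocks separated by buffers are used in \cite{PY1,PY2}, following Peres--Schlag \cite{PS}. From \cite{PY2} we take the sorting of convex bodies by the rational directions they contain, the hitting rate $1/\zeta(k)$ for short groups of frequencies, and thin slabs as targets for the lower bound. Lemma~\ref{lem:rogers} is a form of a lemma in \cite{PY2}, and its compression step is that of Rogers' theorem on sieving \cite[Chapter~V]{HR}. The polynomial in Lemma~\ref{lem:translate} is the one used for approximate inclusion--exclusion by Linial--Nisan \cite{LN}; see also Nisan--Szegedy \cite{NS}. Chebyshev polynomials of much lower degree are used in \cite{PY2}, together with an exponential moment bound.

No result from these papers is assumed. Apart from elementary facts, we quote only the classical theorems of John, Blaschke and Dirichlet.

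\subsection{Proof strategy and organization}
Let $E\subset\T^d$ be a target of measure $\sigma$, translated uniformly at random. Our central estimate, Proposition~\ref{prop:avoid}, says that the first $n\le N$ dilates miss it with probability at most
\begin{equation}\label{eq:central}
 N^{o(1)}\bigl(e^{-n\sigma}+N^{-1}e^{-\chi n\sigma}\bigr).
\end{equation}
Here $\chi>0$ is a crude hitting rate, valid for every position of the target. The second term allows for positions at which hits come in clusters, such as the origin when $a_n=2^n$. Four observations make the proof short.

First, a product of $N$ numbers in $[0,1]$ is uniformly approximated by a polynomial of degree $N^{2/3}$ in those numbers. Hence $\mu$ is almost translation invariant for all the functions we consider. This replaces the local averages and compensated weights of \cite{PY2}.

Second, Dirichlet's theorem lets us treat any bounded group of frequencies as integers. The hitting estimates then reduce to averages over torsion subgroups of $\T^d$.

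Third, after averaging, two hits at nearby indices act as a single factor with mean $\sigma^2$ and one real frequency. That factor interferes with at most two blocks, and \eqref{eq:central} follows. We never need to locate the positions where hits cluster, so the analysis of exceptional targets and the pinned approximations of \cite{PY2} disappear.

Fourth, the volume of the surviving targets satisfies a linear inequality with almost orthogonal errors, and \eqref{eq:central} bounds the variances of these errors. This gives the lower bounds with no omitted indices to restore.

Section~\ref{sec:geometry} contains the geometry and the proof of Theorem~\ref{thm:iid}. Sections~\ref{sec:transfer} and~\ref{sec:hitting} carry out the first two steps. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Geometric approximation and independent uniform points}\label{sec:geometry}
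Throughout, $N$ is large. Implied constants and $o(1)$ terms may depend on $d,q,a_1,C_\mu,\eta$ and on parameters declared fixed, but not on targets or indices.

All three theorems reduce to tail bounds. Let $U_N$ be nonincreasing in $N$. Suppose that whenever $0<c<c_0<c'$ there is an $\alpha>0$ with
\begin{equation}\label{eq:tails}
 \PP\{U_N<c\log N/N\}+\PP\{U_N>c'\log N/N\}\ll N^{-\alpha}.
\end{equation}
Borel--Cantelli along $N=\lfloor r^j\rfloor$, together with monotonicity, shows that almost surely all limit points of $NU_N/\log N$ lie in $[c/r,rc']$. Letting $r\downarrow1$ and $c,c'\to c_0$ gives $NU_N/\log N\to c_0$ almost surely. Outer measure suffices in \eqref{eq:tails}.

\subsection{Targets and inner approximations}
A \emph{convex target} is an open convex set contained in a translate of $(0,1)^d$. It projects injectively to $\T^d$, and we use the same symbol for its image. A \emph{target} is a union of at most two convex targets in $\T^d$. A circle in a coordinate direction meets a convex target in at most one arc.

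Fix an integer $Q\ge1$ and a number $\eps_0>0$; their values are chosen in Section~\ref{sec:hitting}. Every target has \emph{type $1$}. For $2\le k\le d$, a target $E$ has \emph{type $k$} if, for some $k$-dimensional coordinate subtorus, the group $G\cong(\Z/Q\Z)^k$ of its points $z$ with $Qz=0$ satisfies
\begin{equation}\label{eq:type}
 \sum_{z\in G\setminus\{0\}}|E\cap(E+z)|\le\eps_0|E|.
\end{equation}
A target can have several types. The next lemma says that about $s^{1-k}$ shapes of type $k$, for $1\le k\le d$, suffice to approximate all convex bodies of volume $s$ from inside. Using a measure on shapes saves us from constructing a net.

\begin{lemma}\label{lem:inner}
Fix $0<\eps<1$. For small $s$ there are measures $\nu_1,\ldots,\nu_d$ on the convex targets in $\R^d$ with the following properties. The measure $\nu_k$ has total mass $O(s^{1-k-\eps})$ and is carried by targets of type $k$ with volume in $[(1-\eps)s,s]$. Every convex body $K\subset[0,1]^d$ of volume $s$ satisfies
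\begin{equation}\label{eq:inner}
 \sum_{k=1}^d\int\bigl|\{t\in[0,1]^d:E+t\subset\inn K\}\bigr|\,d\nu_k(E)\gg s.
\end{equation}
\end{lemma}

\begin{proof}
Let $\B$ be the Euclidean unit ball. For a tuple $u$ of $h$ vectors, let $[u]$ be the $h$-dimensional volume of the parallelepiped it spans, with $[u]=1$ if $h=0$. Given $K$, choose a maximal linearly independent tuple $u=(u_1,\ldots,u_h)$ in $(K-K)\cap Q^{-1}\Z^d$, and put $k=d-h$. As $K$ varies, $u$ ranges over a fixed finite set.

By John's theorem \cite{John}, there are a linear map $S$ and a point $x_0$ with $\B\subset S(K-x_0)\subset d\B$. Then $|\det S|\asymp1/s$ and $\|Su_i\|\le2d$. Also $\|S^{-1}\|\le\sqrt d$, so $[Su]\ge d^{-h/2}[u]\gg1$. If $h=d$, then $(2d)^d\ge[Su]\gg1/s$, which is false for small $s$. Thus $k\ge1$.

For $w\in\B^k$ we have $|\det(Su,w)|=[Su][\pi w]$, where $\pi$ is the orthogonal projection onto $(Su)^\perp$. For uniform $w$, the variable $[\pi w]$ is almost surely positive and its law depends only on $d$ and $k$. Hence $|\det(Su,w)|\gg1$ for at least half of all $w\in\B^k$. The corresponding tuples $v=S^{-1}w$ form a subset of $[-1,1]^{dk}$ of measure $\gg s^k$. For such a $v$, let $T$ be the matrix with columns $u,v$. Both $ST$ and its inverse are bounded. Therefore $|\det T|\gg s$, and $K'=T^{-1}(K-x_0)$ satisfies $C^{-1}\B\subset K'\subset C\B$ for a fixed $C$.

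The convex bodies between these two balls form a compact set in the Hausdorff metric, by Blaschke's selection theorem \cite[Section~1.8]{Schneider}. So there are $\tau>0$ and a fixed finite list of open convex sets $P\ni0$ such that each such $K'$ satisfies
\[
 P+\tau\B\subset K',\qquad |P|\ge(1-\eps)|K'|
\]
for some $P$ in the list. Indeed, a slight contraction of the interior of one body serves for all nearby bodies. With this $P$, the set $E=TP$ has volume in $[(1-\eps)s,s]$. Moreover $E+t\subset\inn K$ for all $t$ in $x_0+\tau T\B$, a subset of $K$ of measure $\gg s$.

The target $E$ has type $k$. To see this, choose a $k$-dimensional coordinate subspace $V$ complementary to the span of $u$, and let $G$ be the corresponding group. Suppose that $E$ meets $E+z$ in $\T^d$, where $z\in G$. Then some lift of $z$ lies in $E-E\subset(K-K)\cap(-1,1)^d$. Its coordinates outside $V$ are integers, hence zero, so it lies in $V$. It also lies in the span of $u$, by maximality. Thus $z=0$.

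Call a triple $(u,P,v)$, with $u$ and $P$ from the finite lists and $v\in[-1,1]^{dk}$, admissible if $TP$ is a convex target of type $k$ with volume in $[(1-\eps)s,s]$. Give the admissible triples $s^{-k}$ times Lebesgue measure in $v$, and let $\nu_k$ be the image measure under $(u,P,v)\mapsto TP$. We have just proved \eqref{eq:inner}.

It remains to bound the total mass. Write $|\det T|$ as $[u]$ times the product of the distances from each $v_j$ to the span of the preceding columns. Each of these spans lies in a hyperplane, so integrating in the order $v_k,\ldots,v_1$ gives $\int_{[-1,1]^{dk}}|\det T|^{\eps-1}\,dv\ll1$. Admissible triples have $|\det T|\ll s$. By Markov's inequality, their Lebesgue measure is $O(s^{1-\eps})$.
\end{proof}

\subsection{Thin targets}
\begin{lemma}\label{lem:plates}
Fix $c>0$ and $0<\rho\le1/2$, and let $s=c\log N/N$. There is a family $\K$ of $N^{d-1+o(1)}$ open parallelepipeds in $(0,\rho)^d$, each of volume $s$, such that
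\[
 |K\cap(K'+w)|\ll1/N
\]
for all distinct $K,K'\in\K$ and all translations $w$, in $\R^d$ or in $\T^d$.
\end{lemma}

\begin{proof}
For $d=1$ take one interval. Otherwise put $\theta=\rho^{1-d}s$ and $\delta=s\log N$, and take
\[
 K_\omega=\{(z,y):z\in(0,\rho)^{d-1},\ 0<y-\omega\cdot z<\theta\},
 \qquad\omega\in\delta\Z^{d-1}\cap[0,1/d]^{d-1}.
\]
On $K_\omega\cap(K_{\omega'}+w)$, the number $(\omega-\omega')\cdot z$ is confined to an interval of length $2\theta$. Some coordinate of $\omega-\omega'$ has modulus at least $\delta$, so the intersection has volume at most $2\theta^2/\delta\ll1/N$. On the torus, at most one lift of $w$ contributes, because $\rho\le1/2$.
\end{proof}

\subsection{The independent-point theorem}
\begin{proof}[Proof of Theorem~\ref{thm:iid}]
We follow the first and second moment argument of \cite{PY2}, using the two lemmas above. Assume $\Omega\subset[0,1]^d$ and put $s=c|\Omega|\log N/N$.

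Let $c>d$. If $V_N^*>s$, then some convex body in $\Omega$ of volume exactly $s$ is empty. Each set $E+t\subset\Omega$ from Lemma~\ref{lem:inner} is empty with probability at most $N^{-(1-\eps)c}$. By \eqref{eq:inner} and Markov's inequality, $\PP\{V_N^*>s\}\ll s^{-d-\eps}N^{-(1-\eps)c}$. For small $\eps$ this decays like a power of $N$.

Let $c<d$. Choose $\rho$ and a cube $J$ with $J+(0,\rho)^d\subset\Omega$, and take $\K$ from Lemma~\ref{lem:plates}. Let $Z$ be the average over $K\in\K$ of $|\{t\in J:K+t\text{ is empty}\}|$. Then $\E Z=|J|p$, where $p=(1-s/|\Omega|)^N\asymp N^{-c}$. Two of these sets with overlap $\iota$ are both empty with probability at most $p^2e^{2N\iota/|\Omega|}$. For distinct shapes the covariance is therefore at most $O(p^2N\iota)$, and $\iota$ has integral $s^2$ over relative translations. For equal shapes the covariance is at most $p$, and it is positive only for relative translations in $K-K$, which has volume $2^ds$. Hence
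\[
 \PP\{V_N^*<s\}\le\frac{\operatorname{Var}Z}{(\E Z)^2}\ll Ns^2+\frac{s}{p\,\#\K}\le N^{-1+o(1)}+N^{c-d+o(1)}.
\]
This proves \eqref{eq:tails}.
\end{proof}

\section{Transfer for Fourier-decaying measures}\label{sec:transfer}

\subsection{Notation}
From now on $x$ has law $\mu$, and $t$ is independent of $x$ and uniform on $\T^d$. The symbols $\PP$ and $\E$ refer to the pair $(x,t)$. For every real $\beta$ and every fixed $x$, the point $\beta x-t$ is uniform on $\T^d$. Put
\[
 X_n=a_nx-t,\qquad \Lambda=\bigl\lceil e^{(\log N)^2}\bigr\rceil,\qquad g=\lceil(\log N)^3\rceil,\qquad n_0=\lceil N^{4/5}\rceil.
\]
An error is \emph{negligible} if it is $O_A(N^{-A})$ for every $A$. We write $\approx$, $\lessapprox$ and $\gtrapprox$ for relations that hold up to a negligible error.

A Borel function $f:\T^d\to[0,1]$ is \emph{regular} if
\[
 \|f(\cdot+h)-f\|_{L^1}\le8\sum_{j=1}^d|h_j|\qquad(h\in\R^d).
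\]
The indicator of a convex target satisfies this with $2$ in place of $8$. The indicator of a union or intersection of two convex targets, or of the complement of such a set, satisfies it with $4$. A \emph{test} is a product
\[
 F(x,t)=\prod_{l=1}^{\ell}f_l(\beta_lx-t)
\]
of $\ell=O(N)$ regular factors, with arbitrary real \emph{frequencies} $\beta_l$.

\subsection{Small translations}
The following lemma is our only use of \eqref{eq:decay}.

\begin{lemma}\label{lem:translate}
If $F$ is a test and $\|u\|\le e^{-N^{3/4}}$, then $\E F(x+u,t)\approx\E F(x,t)$.
\end{lemma}

\begin{proof}
We may assume $\eta\le1$ and, after adding factors equal to $1$, that $\ell\ge N$. Replace each $f_l$ by its Fej\'er mean of order $\Lambda$. This is a trigonometric polynomial with values in $[0,1]$ and at most $(2\Lambda)^d$ coefficients. By regularity its $L^1$ distance from $f_l$ is $O(\Lambda^{-1}\log\Lambda)$. Since $\beta_lx-t$ and $\beta_l(x+u)-t$ are uniform, both expectations change negligibly.

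Let $r=\lceil N^{2/3}\rceil$, let $T_r$ be the Chebyshev polynomial of degree $r$, and put
\[
 \varphi(y)=\frac{T_r(1+(1-y)/\ell)}{T_r(1+1/\ell)}.
\]
We have $|T_r|\le1$ on $[-1,1]$ and $T_r(1+1/\ell)\ge\frac12(1+\ell^{-1/2})^r$. So $\varphi(0)=1$, while $\delta=\max_{1\le y\le\ell}|\varphi(y)|$ is negligible. Newton's difference formula gives $\varphi(y)=\sum_{j\le r}c_j\binom yj$ with $|c_j|\le2^j$. If $e_j$ denotes the $j$th elementary symmetric polynomial, it follows that
\[
 \Bigl|\prod_{l=1}^\ell(1-z_l)-\sum_{j\le r}c_je_j(z_1,\ldots,z_\ell)\Bigr|\le\delta
\]
for $z\in\{0,1\}^\ell$. The expression inside the modulus is affine in each variable, so the bound holds on all of $[0,1]^\ell$.

Substitute $z_l=1-f_l(\beta_lx-t)$. For each $t$, we find that $F$ is uniformly within $\delta$ of a finite sum $\sum_\xi\gamma_\xi(t)e^{2\pi i\xi\cdot x}$ with
\[
 \sum_\xi|\gamma_\xi(t)|\le\sum_{j\le r}\bigl(2\ell(2\Lambda)^d\bigr)^j\le\exp\bigl(O(N^{2/3}\log^2N)\bigr).
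\]
By \eqref{eq:decay}, translation by $u$ changes the $\mu$-integral of any one exponential by at most
\[
 C_\mu(1+\|\xi\|)^{-\eta}\min\{2,2\pi\|\xi\|\|u\|\}\ll\|u\|^\eta\le e^{-\eta N^{3/4}}.
\]
The product of the last two bounds is negligible.
\end{proof}

\subsection{Resampling}
We say that a test $F$ \emph{precedes} a real number $\beta$ if $|\beta|\ge a_{n_0}$ and all frequencies of $F$ have modulus at most $q^{-g}|\beta|$.

\begin{lemma}\label{lem:resample}
Fix an integer $M$, and let $F$ be a test.
\begin{enumerate}
\item[(a)] If $F$ precedes $\beta$ and $f$ is regular, then $\E[Ff(\beta x-t)]\approx\E F\cdot\int f$.
\item[(b)] Let $n_1<\cdots<n_r$ with $r\le M$, and suppose that $F$ precedes $a_{n_1}$. There are integers $0<m_1<\cdots<m_r$, independent of $x$ and $t$, such that $m_r/m_1\ge\frac12q^{n_r-n_1}$ and, for all regular $f_1,\ldots,f_r$,
\[
 \E\Bigl[F\prod_{i=1}^rf_i(X_{n_i})\Bigr]\approx\E\Bigl[F\int_{\T^d}\prod_{i=1}^rf_i(X_{n_i}+m_iy)\,dy\Bigr].
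\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any test with frequencies $\beta_l$. Suppose that $0<\tau\le\Lambda^M/a_{n_0}$ and that integers $k_l$ satisfy $|\tau\beta_l-k_l|\le1/\Lambda$ for every $l$. Since $a_{n_0}\ge a_1q^{n_0-1}$, Lemma~\ref{lem:translate} applies with $u=\tau y$ for each $y\in[0,1]^d$. By regularity, replacing $\tau\beta_ly$ by $k_ly$ in one factor changes the expectation by at most $8d/\Lambda$. Integration in $y$ gives
\begin{equation}\label{eq:shift}
 \E\prod_lf_l(\beta_lx-t)\approx\E\int_{\T^d}\prod_lf_l(\beta_lx-t+k_ly)\,dy.
\end{equation}

For (a), take $\tau=1/|\beta|$. The integer attached to $f$ is $\pm1$, and those attached to the factors of $F$ are $0$.

For (b), Dirichlet's simultaneous approximation theorem gives integers $m_i$ with
\[
 1\le m_1\le\Lambda^M,\qquad|m_1a_{n_i}/a_{n_1}-m_i|\le1/\Lambda\quad(1\le i\le r).
\]
By \eqref{eq:lac}, they are strictly increasing and $m_r/m_1\ge\frac12q^{n_r-n_1}$. Apply \eqref{eq:shift} with $\tau=m_1/a_{n_1}$. The factors of $F$ again receive the integer $0$, because $\Lambda^Mq^{-g}\le1/\Lambda$.
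\end{proof}

\section{Local hitting estimates}\label{sec:hitting}
In this section $E$ is a target of measure $\sigma=O(\log N/N)$, and $I_n=\1_E(X_n)$. Our aim is to show that a target of type $k$ is hit at rate at least $\chi_k\sigma$ per index, where
\[
 \chi_1=\Bigl(2+\frac{8d}{q-1}\Bigr)^{-1},\qquad\chi_k=1-\frac1k\quad(2\le k\le d).
\]
For $k\ge2$ we have $\zeta(k)<1+\int_1^\infty y^{-k}\,dy=1/\chi_k$. So we can fix $\eps_0>0$, and then integers $M$, $H$ and $Q$, with
\begin{equation}\label{eq:constants}
 \frac1{\zeta(k)}\ge\chi_k+4\eps_0\quad(2\le k\le d),\qquad
 M\ge\frac{4d}{\eps_0}\sum_{l\ge1}lq^{-l},\qquad
 H\ge\frac{2dM}{\eps_0},\qquad Q=(H!)^M.
\end{equation}
These are the values of $\eps_0$ and $Q$ in the definition of type.

\subsection{Pair intersections}
\begin{lemma}\label{lem:pair}
For integers $0<m<m'$ and points $w,w'\in\T^d$,
\[
 \int_{\T^d}\1_E(w+my)\1_E(w'+m'y)\,dy\le\sigma\Bigl(\sigma+\frac{2d\gcd(m,m')}{m'}\Bigr).
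\]
\end{lemma}

\begin{proof}
Multiplication by a nonzero integer preserves measure on $\T^d$, so we may assume $\gcd(m,m')=1$. Replace $y$ by $y+z$ and average over the group $\{z:m'z=0\}$. The second factor does not change. The first becomes the average of $\1_E$ over a coset of this group, which is a grid with $m'$ points in each direction. On a coordinate circle, the average of $\1_E$ over $m'$ equally spaced points exceeds its integral by at most $2/m'$, since $E$ meets the circle in at most two arcs. Treating the coordinates one at a time bounds the grid average by $\sigma+2d/m'$.
\end{proof}

\subsection{Groups of integer frequencies}
\begin{lemma}\label{lem:rogers}
Let $G=(\Z/Q\Z)^k$ with $k\ge2$, and let $m_1,\ldots,m_r$ be distinct positive divisors of $Q$. If $C_j$ is a coset of $G[m_j]=\{z\in G:m_jz=0\}$ for each $j$, then
\[
 \#\bigcup_jC_j\ge\frac1{\zeta(k)}\sum_j\#C_j.
\]
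\end{lemma}

\begin{proof}
Write $G$ as the product of its primary components $G_p$. Each $C_j$ is a product of cosets of the subgroups $G_p[m_j]$, and for fixed $p$ these subgroups are nested. Choose a prime $p$ and replace the $p$-component of every $C_j$ by the subgroup itself. Consider a section of the union obtained by fixing all other components. It was a union of cosets of certain nested subgroups, and it becomes the largest of those subgroups. So the union does not grow.

After doing this for every $p$, we have $C_j=G[m_j]$. The union now contains all elements of exact order $m_j$, for every $j$. There are $m_j^k\prod_{p\mid m_j}(1-p^{-k})\ge\#C_j/\zeta(k)$ of them.
\end{proof}

\begin{lemma}\label{lem:group}
Suppose that $E$ has type $k\ge2$. For any distinct positive integers $m_1,\ldots,m_M$ and any $w_1,\ldots,w_M\in\T^d$,
\[
 \bigl|\{y\in\T^d:w_j+m_jy\in E\text{ for some }j\}\bigr|\ge(\chi_k+2\eps_0)M\sigma.
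\]
\end{lemma}

\begin{proof}
Let $U_j=\{y:w_j+m_jy\in E\}$. Join $i$ and $j$ by an edge if $\max\{m_i,m_j\}\le H\gcd(m_i,m_j)$. By Lemma~\ref{lem:pair} and \eqref{eq:constants}, the sum of $|U_i\cap U_j|$ over pairs in different components is at most $\binom M2\sigma(\sigma+2d/H)\le\eps_0M\sigma$. By the Bonferroni inequality and \eqref{eq:constants}, it is enough to show that each component $\Gamma$ satisfies
\begin{equation}\label{eq:component}
 \Bigl|\bigcup_{j\in\Gamma}U_j\Bigr|\ge\frac{(1-\eps_0)\sigma\,\#\Gamma}{\zeta(k)}.
\end{equation}

We may divide the $m_j$, $j\in\Gamma$, by their greatest common divisor. Then each prime has exponent zero in one of them, and along an edge its exponent changes by at most its exponent in $H!$. Hence they all divide $Q$.

Take $G$ from \eqref{eq:type}, and let $E'=E\setminus\bigcup_{z\in G\setminus\{0\}}(E+z)$. This set has measure at least $(1-\eps_0)\sigma$ and meets each coset of $G$ at most once. Therefore, for each $y$, the set
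\[
 C_j(y)=\{z\in G:w_j+m_j(y+z)\in E'\}
\]
is either void or a coset of $G[m_j]$. Apply Lemma~\ref{lem:rogers} to those that are not void, and integrate in $y$. The integral of $\#C_j(y)$ is $|E'|\,\#G$, and the integral of $\#\bigcup_jC_j(y)$ is at most $|\bigcup_jU_j|\,\#G$. This proves \eqref{eq:component}.
\end{proof}

\subsection{Block hitting}
Put $L=Mg^2$, so that $L\sigma\to0$.

\begin{lemma}\label{lem:block}
Suppose that $E$ has type $k$. Let $\mathcal I$ be a set of $L$ consecutive indices, and let $F$ be a test that precedes $a_{\min\mathcal I}$. Then
\[
 \E\Bigl[F\prod_{n\in\mathcal I}(1-I_n)\Bigr]\lessapprox(1-\chi_kL\sigma)\,\E F.
\]
\end{lemma}

\begin{proof}
Let $Y=\sum_{n\in\mathcal I}I_n$. We must show that $\E[F\1_{\{Y>0\}}]\gtrapprox\chi_kL\sigma\,\E F$. Lemmas~\ref{lem:resample} and~\ref{lem:pair} give, for $i<j$ in $\mathcal I$,
\begin{equation}\label{eq:moments}
 \E[FI_i]\approx\sigma\,\E F,\qquad\E[FI_iI_j]\lessapprox\sigma(\sigma+4dq^{i-j})\,\E F.
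\end{equation}
Hence $\E[FY]\approx L\sigma\,\E F$ and $\E[FY^2]\lessapprox\chi_1^{-1}L\sigma\,\E F$. The case $k=1$ now follows from the pointwise inequality $\1_{\{Y>0\}}\ge2\chi_1Y-\chi_1^2Y^2$.

For $k\ge2$, cut $\mathcal I$ into $L/M$ groups of $M$ consecutive indices. Apply Lemma~\ref{lem:resample}(b) to a group with every $f_i=1-\1_E$, and then apply Lemma~\ref{lem:group}. This gives
\[
 \E[F\1_{\{\text{the group contains a hit}\}}]\gtrapprox(\chi_k+2\eps_0)M\sigma\,\E F.
\]
At most $l$ pairs with $j-i=l$ straddle a given boundary between groups. So the sum of $\sigma(\sigma+4dq^{i-j})$ over pairs in different groups is at most
\[
 L^2\sigma^2+4d\sigma\frac LM\sum_{l\ge1}lq^{-l}\le2\eps_0L\sigma.
\]
The Bonferroni inequality and \eqref{eq:moments} finish the proof.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{The avoidance estimate}
For a target $E$, put
\[
 p_n(E)=\PP\{X_j\notin E\text{ for }1\le j\le n\}.
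\]
This is the $\mu$-average of the measure of those $t$ for which $E+t$ misses $A_n(x)$.

\begin{proposition}\label{prop:avoid}
Let $E$ be a target of type $k$ and measure $\sigma=O(\log N/N)$. Uniformly for $0\le n\le N$,
\[
 p_n(E)\le N^{o(1)}\bigl(e^{-n\sigma}+N^{-1}e^{-\chi_kn\sigma}\bigr).
\]
\end{proposition}

\begin{proof}
Since $n_0\sigma\to0$, we may assume $n>n_0$. Cut $(n_0,n]$ into $B=\lfloor(n-n_0)/(L+g)\rfloor$ intervals of length $L+g$, discarding the remainder. Let the block $\mathcal I_b$ consist of the last $L$ indices of the $b$th interval. Then
\[
 (n-BL)\sigma\le(n_0+L+g+Ng/L)\sigma=o(1).
\]
Let $W_b$ be the product of $1-I_j$ over the first $b$ blocks, so that $W_0=1$ and $p_n(E)\le\E W_B$. The Bonferroni inequality and Lemma~\ref{lem:resample}(a) give
\begin{equation}\label{eq:recursion}
 \E W_b\lessapprox(1-L\sigma)\E W_{b-1}+\sum_{\substack{i,j\in\mathcal I_b\\i<j}}\E[W_{b-1}I_iI_j].
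\end{equation}
We claim that each term of the sum satisfies
\begin{equation}\label{eq:claim}
 \E[W_{b-1}I_iI_j]\lessapprox\sigma^2(1-\chi_kL\sigma)^{b-3}.
\end{equation}

Let $m<m'$ be the integers that Lemma~\ref{lem:resample}(b) attaches to the pair $i<j$. Define real numbers $\beta,\omega$ and a function $\psi$ by
\[
 a_i=\beta+m\omega,\qquad a_j=\beta+m'\omega,\qquad
 \psi(w)=\int_{\T^d}\1_E(w+my)\1_E(w+m'y)\,dy.
\]
The function $\psi$ is regular, with constant $4+4$. It has integral $\sigma^2$, because $m\ne m'$. Substituting $y-\omega x$ for $y$ in Lemma~\ref{lem:resample}(b), we obtain
\begin{equation}\label{eq:onefrequency}
 \E[W_{b-1}I_iI_j]\approx\E[W_{b-1}\psi(\beta x-t)].
\end{equation}
Thus the pair has become a single factor of a test.

Let $n_*\ge0$ be the number of indices $l$ with $a_l\le|\beta|$. Delete from $W_{b-1}$ the blocks that meet $(n_*-g,n_*+g]$. There are at most two, and deleting them can only increase the right side of \eqref{eq:onefrequency}. Each remaining block has either all its frequencies at most $q^{-g}|\beta|$, or all at least $q^g|\beta|$.

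Now remove the factors in decreasing order of the modulus of the frequency. Each block contributes at most $1-\chi_kL\sigma$, by Lemma~\ref{lem:block}. The factor $\psi(\beta x-t)$ contributes $\sigma^2$. If some block lies below it, then $|\beta|\ge a_{n_0}$ and this follows from Lemma~\ref{lem:resample}(a). Otherwise it is the last factor left, and $\beta x-t$ is uniform. This proves \eqref{eq:claim}.

Insert \eqref{eq:claim} in \eqref{eq:recursion} and iterate. Since $\chi_k\le1$, the result is
\[
 \E W_B\lessapprox e^{-BL\sigma}+O\bigl(BL^2\sigma^2e^{-\chi_kBL\sigma}\bigr).
\]
Here $BL\sigma=n\sigma-o(1)$ and $BL^2\sigma^2\le NL\sigma^2\le N^{-1+o(1)}$. The negligible error is absorbed by $e^{-n\sigma}\ge N^{-O(1)}$.
\end{proof}

\subsection{Fixed-body upper bound}
Fix $c>1$ and put $s=c\log N/N$. Let $\mathcal C_s$ be the dilate of $\mathcal C$ with volume $s$. Take $E=(1-\eps)\inn\mathcal C_s$, where $\eps>0$ is so small that $c'=(1-\eps)^dc>1$. If $V_N^{\mathcal C}(x)>s$, then some translate of $\mathcal C_s$ is empty. Since $E+\eps\mathcal C_s\subset\inn\mathcal C_s$, the set of $t$ for which $E+t$ is empty then has measure at least $\eps^ds$. Markov's inequality and Proposition~\ref{prop:avoid} with $k=1$ give
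\begin{equation}\label{eq:upperfixed}
 \mu\{V_N^{\mathcal C}>s\}\ll s^{-1}p_N(E)\le N^{o(1)}\bigl(N^{1-c'}+N^{-\chi_1c'}\bigr).
\end{equation}

\subsection{Upper bound for all convex bodies}
Fix $c>d$, and put $s=c\log N/N$ and $c'=(1-\eps)c$. If $G_N^*(x)>s$, then some convex body in $[0,1]^d$ of volume exactly $s$ is empty. Lemma~\ref{lem:inner}, Markov's inequality and Proposition~\ref{prop:avoid} give
\begin{equation}\label{eq:upperall}
 \mu\{G_N^*>s\}\ll s^{-1}\sum_{k=1}^d\int p_N(E)\,d\nu_k(E)
 \le N^{\eps+o(1)}\sum_{k=1}^d\bigl(N^{k-c'}+N^{k-1-\chi_kc'}\bigr).
\end{equation}
At $\eps=0$ all the exponents are negative. Indeed $k<c$, while $k-1-\chi_kc$ equals $-\chi_1c$ for $k=1$ and $(k-1)(1-c/k)$ for $k\ge2$. So for small $\eps$ the bound decays like a power of $N$.

\section{Lower bounds}\label{sec:lower}

\subsection{The surviving volume}
The next proposition converts upper bounds for avoidance probabilities into the existence of an empty target. Let $J=(0,1/2)^d$.

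\begin{proposition}\label{prop:lower}
Fix $c>0$ and put $s=c\log N/N$. Let $\K$ be a finite nonempty family of convex targets in $J$, each of volume $s$. Outside a set of $x$ of $\mu$-measure at most
\begin{equation}\label{eq:lower}
 N^{-1+o(1)}\max_{0\le n\le N}\frac{e^{2ns}}{(\#\K)^2}\sum_{K,K'\in\K}\ \sup_{w\in\T^d}p_n\bigl(K\cup(K'+w)\bigr),
\end{equation}
some set $K+t$ with $K\in\K$ and $t\in J$ misses $A_N(x)$.
\end{proposition}

\begin{proof}
Let $\langle\cdot\rangle$ denote the average over $K\in\K$ and $t\in\T^d$, with $x$ fixed. Put
\[
 R_n^K(x,t)=\1_J(t)\prod_{j\le n}\bigl(1-\1_K(X_j)\bigr),\qquad
 Z_n=\langle R_n^K\rangle,\qquad
 D_n=\bigl\langle R_{n-g}^K\,(\1_K(X_n)-s)\bigr\rangle.
\]
We must bound $\mu\{Z_N=0\}$. Since $\langle\1_K(X_j)\rangle=s$, we have $Z_{n_0}\ge2^{-d}-n_0s$. Since $R_{n-1}^K\le R_{n-g}^K$, we also have
\begin{equation}\label{eq:delay}
 Z_{n-1}-Z_n=\bigl\langle R_{n-1}^K\1_K(X_n)\bigr\rangle\le sZ_{n-g}+D_n\qquad(n>n_0).
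\end{equation}

Let $\lambda=1+s+1/N$. Then $s\lambda^g\le\lambda-1$, and $\lambda^n\ll e^{ns}$ for $n\le N$. Multiply \eqref{eq:delay} by $\lambda^n$ and sum over $n_0<n\le N$. The left side becomes
\[
 \lambda^{n_0+1}Z_{n_0}-\lambda^NZ_N+(\lambda-1)\sum_{n_0<n<N}\lambda^nZ_n.
\]
The terms $s\lambda^nZ_{n-g}$ on the right add up to at most $gs\lambda^{n_0+g}+(\lambda-1)\sum_{n_0<n<N}\lambda^nZ_n$. Thus, on the event $Z_N=0$,
\begin{equation}\label{eq:large}
 \sum_{n_0<n\le N}\lambda^nD_n\ge Z_{n_0}-gs\lambda^{n_0+g}\ge2^{-d}-o(1).
\end{equation}

We estimate the second moment of this sum. Writing the translation in $D_m$ as $t+w$ shows that $\E[D_mD_n]$ is the average, over $K,K'\in\K$ and $w\in\T^d$, of
\[
 \E\bigl[R_{m-g}^{K'}(x,t+w)\,R_{n-g}^K(x,t)\,(\1_{K'+w}(X_m)-s)(\1_K(X_n)-s)\bigr].
\]
The product of the two factors $R$ is a test, in which the indicators of $J$ have frequency $0$. If $m\le n-g$, then everything before the last bracket is a linear combination of two tests that precede $a_n$. Lemma~\ref{lem:resample}(a) gives $\E[D_mD_n]\approx0$.

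If $m=n$, the same lemma replaces the product of the last two brackets by its mean, which is $|K\cap(K'+w)|-s^2$. The product of the factors $R$ has expectation at most $p_{n-g}(K\cup(K'+w))$, and $\int|K\cap(K'+w)|\,dw=s^2$. Hence
\[
 \E D_n^2\lessapprox\frac{s^2}{(\#\K)^2}\sum_{K,K'\in\K}\sup_wp_{n-g}\bigl(K\cup(K'+w)\bigr).
\]

For $|m-n|<g$, use $2\lambda^{m+n}|D_mD_n|\le\lambda^{2m}D_m^2+\lambda^{2n}D_n^2$. Altogether,
\[
 \E\Bigl(\sum_{n_0<n\le N}\lambda^nD_n\Bigr)^2\lessapprox2g\sum_{n_0<n\le N}\lambda^{2n}\E D_n^2.
\]
Now $\lambda^{2n}\ll e^{2(n-g)s}$ and $gNs^2=N^{-1+o(1)}$, so \eqref{eq:large} and Markov's inequality give \eqref{eq:lower}. The negligible errors are absorbed because the term $n=0$ of the maximum equals $1$.
\end{proof}

\subsection{Choice of targets}
For a fixed body, let $0<c<1$ and $s=c\log N/N$. Let $\K$ consist of a single translate $K\subset J$ of $\inn\mathcal C_s$. Since $e^{-ns}\ge1/N$, Proposition~\ref{prop:avoid} gives
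\[
 p_n(K\cup(K+w))\le p_n(K)\le N^{o(1)}e^{-ns}.
\]
Proposition~\ref{prop:lower} then yields
\begin{equation}\label{eq:lowerfixed}
 \mu\{V_N^{\mathcal C}<s\}\le N^{c-1+o(1)}.
\end{equation}

For arbitrary bodies, let $0<c<d$ and $s=c\log N/N$. Take $\K$ from Lemma~\ref{lem:plates} with $\rho=1/(2Q)$. Each $K\in\K$ is disjoint from $K+z$ whenever $z\ne0$ and $Qz=0$ in $\T^d$, so $K$ has type $d$. As $\chi_d\ge1-1/d$ and $e^{ns}\le N^c$, Proposition~\ref{prop:avoid} gives
\[
 p_n(K\cup(K+w))\le p_n(K)\le N^{o(1)}e^{-ns}\bigl(1+N^{-1+c/d}\bigr)\le N^{o(1)}e^{-ns}.
\]
For distinct $K,K'\in\K$, the target $E=K\cup(K'+w)$ has measure $2s-O(1/N)$. For the same points $z$,
\[
 |E\cap(E+z)|\le|K\cap(K'+w+z)|+|(K'+w)\cap(K+z)|\ll1/N=o(|E|).
\]
So $E$ also has type $d$, and
\[
 p_n(E)\le N^{o(1)}e^{-2ns}\bigl(1+N^{-1+2c/d}\bigr).
\]
The pairs with $K=K'$ form a proportion $N^{1-d+o(1)}$ of all pairs, and $K+t\subset(0,1)^d$ for $t\in J$. Proposition~\ref{prop:lower} therefore gives
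\begin{equation}\label{eq:lowerall}
 \mu\{G_N^*<s\}\le N^{o(1)}\bigl(N^{c-d}+N^{-1}+N^{-2+2c/d}\bigr).
\end{equation}
All three exponents are negative.

\begin{proof}[Completion of Theorems~\ref{thm:fixed} and~\ref{thm:all}]
Both $V_N^{\mathcal C}$ and $G_N^*$ are nonincreasing in $N$. By \eqref{eq:upperfixed} and \eqref{eq:lowerfixed}, the first satisfies \eqref{eq:tails} with $c_0=1$. By \eqref{eq:upperall} and \eqref{eq:lowerall}, the second satisfies it with $c_0=d$. The two almost sure limits follow.
\end{proof}

\end{document}
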